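# Large deviations of the current in the q-boson zero range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all scaled cumulants of the current in the q-boson zero range process on a ring, for every system size and every $q>-1$, $q\ne1$, from one nonlinear integral equation. We then prove that the rescaled cumulant generating function converges at every real value of its argument as the number of sites $N$ grows. When $|1-q|\sqrt N\to\infty$ the limit is the Derrida–Lebowitz function, including its second branch. When $|1-q|\sqrt N$ has a positive finite limit we obtain the crossover function between the Kardar–Parisi–Zhang and Edwards–Wilkinson classes. We identify it with the moment Lyapunov exponent of the stochastic heat equation on a circle. This determines all large time cumulants of the periodic KPZ equation and proves the scaling limit predicted by Brunet and Derrida.

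## 1. Introduction

At late times an interface growing on a ring moves as a whole, and every cumulant of its height grows linearly in time. The generating function of these growth rates is the Legendre transform of the large deviation function of the velocity. On a large ring it is expected to be universal, both in the Kardar–Parisi–Zhang (KPZ) class [2] and in the crossover to the Edwards–Wilkinson (EW) class.

Much of the evidence comes from exclusion processes. Derrida and Lebowitz [3] found the generating function for the totally asymmetric process, and its scaling limit was studied further in [4]. For partial asymmetry, Derrida and Mallick [5] computed the variance and its crossover, and Lee and Kim [6] obtained the KPZ scaling form. Prolhac [7] expressed all cumulants through a functional equation.

For the KPZ equation itself, Brunet and Derrida [8] used replicas to predict the cumulants and their limit on a long ring. Barraquand and Le Doussal [9] derived a functional equation for the cumulants on an interval and revisited the ring. They stress that their derivation is not rigorous, in particular because the large time and continuum limits are exchanged. On the rigorous side, the central limit theorem and formulas for the mean and variance are known [10, 11].

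The q-boson zero range process is solvable by the Bethe ansatz [12, 13]. Its KPZ scaling form was derived in [13] by a formal asymptotic expansion. Trofimova and Povolotsky [1] computed the second cumulant exactly and found its KPZ and crossover asymptotics. They left open the higher cumulants and the crossover of the whole large deviation function.

Here we solve both problems. Our exact equation is the q-boson counterpart of Prolhac's [7], and its crossover limit is of the type found in [9]. The main new point is that the limits are proved, on the whole real line, and that the exchange of limits is justified. To our knowledge this is the first proof of a formula for the higher cumulants of the periodic KPZ equation. Two established tools enter the proof. One is the microscopic Hopf–Cole method [14], applied to q-TASEP and related models in [15, 16]. The other is the transfer operator method for random matrix products [17].

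Section 2 defines the model and states the exact result. Section 3 introduces the scaling functions and states the asymptotic results. They are proved in Sections 4 and 5, and Section 6 concludes. Two probabilistic ingredients are proved in the appendices.

## 2. The q-boson zero range process: model and exact result

### 2.1. The model and its current

There are $p\ge1$ particles on a ring of $N\ge2$ sites, and $\rho=p/N$. A site $i$ holding $n_i$ particles sends one to $i+1$ at rate $u(n_i)=[n_i]_q=(1-q^{n_i})/(1-q)$, where $q>-1$, $q\neq1$. Let $Y_t$ count all jumps up to time $t$, and put

$$\lambda(\gamma)=\lim_{t\to\infty}t^{-1}\ln\mathbb E e^{\gamma Y_t}.$$

The scaled cumulants are $c_m=\lambda^{(m)}(0)$. In particular $J=c_1$ is the mean current and $\Delta=c_2$ is the diffusion coefficient. The function $\lambda$ is the Perron–Frobenius eigenvalue of

$$\mathcal L_\gamma f(\mathbf n)=\sum_i u(n_i)\big(e^\gamma f(\mathbf n^{i\to i+1})-f(\mathbf n)\big).$$

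This eigenvalue is simple, so $\lambda$ is real-analytic on $\mathbb R$. It is also convex.

### 2.2. Stationary weights and all cumulants

Set $\epsilon=\operatorname{sgn}(1-q)$ and $r=q^\epsilon\in(-1,1)$. The stationary one-site weights have generating function

$$F(z)=\sum_{m\ge0}\frac{z^m}{[m]_q!}=\prod_{i\ge0}\big(1-\epsilon(1-r)r^iz\big)^{-\epsilon},\tag{1}$$

and the partition functions are $Z(N,k)=[z^k]F(z)^N$. The density at fugacity $z$ is $\nu(z)=zF'(z)/F(z)$. Near the origin,

$$\nu(z)=\sum_{k\ge1}\frac{(1-q)^k}{1-q^k}z^k.\tag{2}$$

For positive $z$ in the domain of convergence of $F$, the function $\nu$ increases from $0$ to $\infty$, and $\epsilon\nu''>0$. The sign follows from (2) when $|q|<1$ and from the product (1) when $q>1$.

Let $j=j(\rho)>0$ solve $\nu(j)=\rho$. This is the current in the infinite system. We write

$$A=j\nu'(j),\qquad \ell=\sqrt{NA},\qquad j''=\frac{d^2j}{d\rho^2}=-\frac{\nu''(j)}{\nu'(j)^3}.$$

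For a function $w=\sum_k w_kz^k$ on the circle $|z|=j$, define

$$Kw=\sum_{k\ne0}\frac{r^{|k|}}{1-r^{|k|}}\,w_kz^k.$$

**Result 1.** *For small complex $\zeta$ the equation*

$$w=\ln\big(1+\zeta F(z)^Nz^{-p}e^{-Kw}\big)\tag{3}$$

*has a unique small continuous solution on $|z|=j$, holomorphic in $\zeta$. Near $\gamma=0$ the generating function is given parametrically by*

$$N\gamma=\epsilon\,w_0(\zeta),\qquad \lambda(\gamma)=\epsilon\,w_{-1}(\zeta).\tag{4}$$

*Consequently, for every $m\ge1$,*

$$c_m=\epsilon^{m+1}N^m(m-1)!\;[\zeta^{m-1}]\;w_{-1}'(\zeta)\Big(\frac{\zeta}{w_0(\zeta)}\Big)^m.\tag{5}$$

Equation (3) determines the coefficient of $\zeta^m$ in $w$ recursively, as a Laurent series with a pole of order at most $mp$. Thus (5) is a finite expression in the $Z(N,k)$.

For example, put $\pi_k=Z(N,p+k)/Z(N,p)$, with $\pi_k=0$ for $k<-p$. The first two orders give $J=N\pi_{-1}$ and

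$$\Delta=\epsilon N^2\sum_{0<|k|\le p}\frac{1+r^{|k|}}{1-r^{|k|}}\,\pi_k\,(\pi_{-1}\pi_{-k}-\pi_{-k-1}).$$

This finite sum replaces the infinite series of double integrals in [1].

## 3. Interface growth and the KPZ–EW scaling functions

### 3.1. The KPZ equation and the limiting equation

The KPZ height on $\mathbb T=\mathbb R/\mathbb Z$ is $h=\ln\mathcal Z$, where $\mathcal Z$ is the Itô solution of

$$\partial_t\mathcal Z=\tfrac12\partial_x^2\mathcal Z+\beta\mathcal Z\dot W,\qquad \mathcal Z(0,\cdot)=1,\tag{6}$$

and $\dot W$ is space-time white noise. After rescaling, $\beta^2$ is the length of a ring with unit noise strength.

Write $\langle f\rangle=\frac1{2\pi}\int f(y)\,dy$. For $0<\beta<\infty$ set

$$U(y)=\frac1\pi\int_0^\infty\frac{1-\cos\xi y}{e^{\beta\xi}-1}\,d\xi,\qquad \mathcal Uw(y)=\int\big[U(y-y')-U(y')\big]w(y')\,dy'.$$

The crossover function $G_\beta$ is defined by

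$$w=\ln\big(1+\zeta e^{-y^2/2+\mathcal Uw}\big),\qquad s=\langle w\rangle,\qquad G_\beta(s)=\langle y^2w\rangle.\tag{7}$$

For $\beta=\infty$ the kernel vanishes, and (7) gives the Derrida–Lebowitz function. Its complete parametrization [3, 4] is as follows. Glue the interval $\zeta>-1$ to the line $a\in\mathbb R$ by the identification $\zeta=-e^{-a^2/2}$ for $a>0$. Call the resulting analytic curve $\mathcal C$, and keep the notation $\zeta=-e^{-a^2/2}$ for $a\le0$. On $\mathcal C$,

$$s=\big\langle\ln(1+\zeta e^{-y^2/2})\big\rangle+2a\,\mathbf 1_{a<0},\qquad G_\infty=\big\langle y^2\ln(1+\zeta e^{-y^2/2})\big\rangle-\tfrac23a^3\,\mathbf 1_{a<0}.\tag{8}$$

We check in Section 5.1 that this defines a real-analytic function $G_\infty$ on $\mathbb R$.

### 3.2. Asymptotic results

Define $G_N$ by

$$\lambda(\gamma)=Nj\gamma+\frac{|j''|\sqrt A}{2N^{3/2}}\,G_N(s),\qquad s=\epsilon\sqrt A\,N^{3/2}\gamma.\tag{9}$$

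We consider any sequence of systems such that

$$N\to\infty,\quad \rho\to\rho_\infty\in(0,\infty),\quad q\to q_\infty\in(-1,\infty),\quad \beta_N:=\ell\ln\frac1{|r|}\to\beta\in(0,\infty].\tag{10}$$

A fixed $q\neq1$ gives $\beta=\infty$. The crossover scaling $q=e^{-\alpha/\sqrt N}$ of [1] gives $\beta=|\alpha|\sqrt{\rho_\infty}$.

**Result 2.** *(a) Let $0<\beta<\infty$. For every $s\ge0$, equation (7) has exactly one real solution with $\zeta\ge0$ and $w\in L^1((1+y^2)dy)$. The function $G_\beta$ so defined extends to a real-analytic function on $\mathbb R$.*

*(b) Under (10), $G_N(s)\to G_\beta(s)$ for every $s\in\mathbb R$. The convergence is uniform on compact real sets and on a complex neighbourhood of $0$. In particular, for every $m\ge2$,*

$$c_m=\tfrac12\,\epsilon^m|j''|\,A^{(m+1)/2}N^{3(m-1)/2}\big(G_\beta^{(m)}(0)+o(1)\big).\tag{11}$$

**Result 3.** *For $0<\beta<\infty$ and every real $n$,*

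$$E_\beta(n):=\lim_{t\to\infty}\frac1t\ln\mathbb E\,\mathcal Z(t,x)^n=\frac\beta2\,G_\beta(-\beta n)-\frac{\beta^4n}{24}.\tag{12}$$

*For every $m\ge1$, the $m$-th cumulant of $h(t,x)$ divided by $t$ tends to $E_\beta^{(m)}(0)$. Moreover $G_\beta(s)\to G_\infty(s)$ as $\beta\to\infty$, for every real $s$.*

The last statement, combined with (12), is the prediction [8, eq. (8)], now on the whole real line.

To compare with earlier formulas, put $\chi_0=e^{-y^2/2}$. Equation (7) gives $w=\zeta\chi_0+\zeta^2\chi_0(\mathcal U\chi_0-\chi_0/2)+O(\zeta^3)$. Since $(y^2-1)\chi_0=\chi_0''$, Parseval's formula yields

$$G_\beta(s)=s+s^2\int_0^\infty\xi^2e^{-\xi^2}\coth\frac{\beta\xi}2\,d\xi+O(s^3).$$

So the case $m=2$ of (11) recovers the crossover formula of [1], and for $\beta=\infty$ it gives $\Delta\sim\frac{\sqrt\pi}4|j''|A^{3/2}N^{3/2}$. The mean and variance given by (12) agree with [8].

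Let $f^*$ denote the Legendre transform of $f$. The variable $Y_t/t$ has large deviation rate function $\lambda^*$.

**Corollary.** *Under (10), for every real $x$,*

$$\frac{2N^{3/2}}{|j''|\sqrt A}\;\lambda^*\Big(Nj+\tfrac12\epsilon|j''|A\,x\Big)\longrightarrow G_\beta^*(x).$$

*For finite $\beta$, the variable $h(t,0)/t$ satisfies a large deviation principle with rate function $E_\beta^*$.*

## 4. Exact formulas for the cumulants

### 4.1. Bethe ansatz

We recall the Bethe ansatz of [13] with a short verification, because we need to know that the eigenvector is nonzero.

**Lemma 1.** *Let $x_1,\dots,x_p\neq1$ be distinct, and suppose that for all $i$*

$$e^{N\gamma}\prod_{k\ne i}(qx_i-x_k)=(1-x_i)^N\prod_{k\ne i}(x_i-qx_k).\tag{13}$$

*Then $-\sum_ix_i$ is an eigenvalue of $\mathcal L_\gamma$.*

*Proof.* Put $\xi_i=e^{-\gamma}(1-x_i)$. For $y\in\mathbb Z^p$ define

$$\Psi(y)=\sum_{\sigma\in S_p}\prod_{i<k}\frac{x_{\sigma i}-qx_{\sigma k}}{x_{\sigma i}-x_{\sigma k}}\prod_i\xi_{\sigma i}^{\,y_i},\qquad \nabla_i\Psi(y)=e^\gamma\Psi(y+e_i)-\Psi(y).$$

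Then $\sum_i\nabla_i\Psi=-(\sum_i x_i)\Psi$. Pairing permutations that differ by the transposition $(i,i+1)$ shows that $\nabla_{i+1}\Psi=q\nabla_i\Psi$ whenever $y_i=y_{i+1}$. A cluster $y_i=\dots=y_{i+m-1}$ therefore contributes $[m]_q\nabla_i\Psi$ to the sum.

Equation (13) gives $\Psi(y_p+N,y_1,\dots,y_{p-1})=\Psi(y)$, term by term. Hence $\Psi$, restricted to particle positions $N\ge y_1\ge\dots\ge y_p\ge1$, satisfies the eigenvalue equation. Finally $\Psi(1,\dots,1)=[p]_q!\prod_i\xi_i\ne0$, by the symmetrization identity [18, III.(1.4)]. ∎

### 4.2. From the integral equation to the Bethe roots

The operator $K$ is convolution with a real-analytic kernel. The implicit function theorem gives a unique small solution of (3), holomorphic in $\zeta$. By (3) it is holomorphic in $z$ near the circle. Define

$$Q(z)=z^p\exp\sum_{k\ge1}\frac{w_{-k}z^{-k}}{1-r^k}\quad(|z|\ge j),\qquad P(z)=\exp\sum_{k\ge1}\frac{w_kz^k}{1-r^k}\quad(|z|\le j),$$

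and let $\tilde Q(z)=r^pQ(z/r)$, understood as $z^p$ if $r=0$. On the circle,

$$z^pe^{Kw}=\tilde Q(z)P(rz),\qquad z^pe^{w+Kw}=e^{w_0}Q(z)P(z).$$

So (3) becomes the Wronskian form of the T–Q relation,

$$e^{w_0}Q(z)P(z)-\tilde Q(z)P(rz)=\zeta F(z)^N.\tag{14}$$

Since $P$ has no zeros, (14) continues $Q$ inward, annulus by annulus, to $\mathbb C\setminus\{0\}$. For small $\zeta$, both $P$ and $e^{w_0}$ are close to $1$. Therefore $|Q(z)|\le\vartheta|Q(z/r)|+C$ for $0<|z|\le j$, with some $\vartheta<1$. (The first term is absent if $r=0$.) Iterating shows that $Q$ is bounded near $0$. As $Q(z)\sim z^p$ at infinity, $Q$ is a monic polynomial of degree $p$.

The coefficients of $Q(z)-z^p$ are $O(\zeta)$, and (14) gives $Q(0)=\zeta/(e^{w_0}-r^p)$. For small $\zeta\ne0$, the roots $z_i$ of $Q$ are thus asymptotic to the $p$ distinct $p$-th roots of $-\zeta/(1-r^p)$.

Put $x_i=\epsilon(1-r)z_i$, so that $F(rz_i)=(1-x_i)^\epsilon F(z_i)$ by (1). Evaluate (14) at $z_i$ and at $rz_i$, where $\tilde Q$ vanishes:

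$$-\tilde Q(z_i)P(rz_i)=\zeta F(z_i)^N,\qquad e^{w_0}Q(rz_i)P(rz_i)=\zeta(1-x_i)^{\epsilon N}F(z_i)^N.$$

Comparing the two relations and cancelling the factor $(1-r)z_i$ gives

$$e^{w_0}\prod_{k\ne i}(rx_i-x_k)=(1-x_i)^{\epsilon N}\prod_{k\ne i}(x_i-rx_k).$$

For either sign of $\epsilon$ this is (13) with $N\gamma=\epsilon w_0$.

Expanding $Q$ at infinity gives $-\sum_ix_i=\epsilon w_{-1}$. By Lemma 1 this is an eigenvalue of $\mathcal L_\gamma$, and it tends to $0$ with $\zeta$. Since $0$ is a simple eigenvalue of $\mathcal L_0$, it equals $\lambda(\gamma)$. This proves (4). As $w_0=Z(N,p)\zeta+O(\zeta^2)$, Lagrange inversion gives (5). Result 1 is proved. ∎

### 4.3. A sum rule

Let $D=z\partial_z$. Taking the logarithmic derivative of $e^w-1=\zeta F^Nz^{-p}e^{-Kw}$ and multiplying by $w$ gives

$$\frac{we^w}{e^w-1}\,Dw+w\,DKw=N(\nu-\rho)w.$$

This holds by continuity at any zeros of $F$ on the circle. The first term is a total derivative, and $DK$ is antisymmetric. Hence

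$$\oint(\nu(z)-\rho)\,w(z)\,\frac{dz}z=0.\tag{15}$$

This identity removes the leading cancellation in $\lambda-Nj\gamma$. As a result, only the leading order of $w$ is needed below.

## 5. Asymptotic analysis

Put $z=je^{iy/\ell}$, with $|y|\le\pi\ell$ on the circle. Define

$$\chi(y)=\frac{F(z)^Nj^p}{F(j)^Nz^p},\qquad g(y)=-\frac{2\ell^2}{j^2\nu''(j)}\big[\nu(z)-\rho-\nu'(j)(z-j)\big],$$

$$U_N(y)=\frac1{\pi\ell}\sum_{k\ge1}\frac{r^k}{1-r^k}\Big(1-\cos\frac{ky}\ell\Big).$$

Define $\mathcal U_N$ from $U_N$ as $\mathcal U$ was defined from $U$. Here all integrals run over $[-\pi\ell,\pi\ell]$. Then $\mathcal U_Nw=Kw|_{y=0}-Kw$. Absorbing constants into $\zeta$, we obtain from (4), (9) and (15) that

$$w=\ln\big(1+\zeta\chi e^{\mathcal U_Nw}\big)\quad\Longrightarrow\quad G_N(\langle w\rangle)=\langle gw\rangle,\tag{16}$$

provided $(w,\zeta)$ is small enough. How small may depend on $N$.

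**Lemma 2.** *Under (10) the following hold for large $N$, with constants independent of $N$.*

1. *$\ln\chi\to-y^2/2$ and $g\to y^2$, uniformly on compact subsets of $\mathbb C$.*
2. *$|\chi|+|g\chi|\le Ce^{-cy^2}$ on $[-\pi\ell,\pi\ell]$.*
3. *$|U_N'(y)|\le\pi/(2\beta_N^2)$ when $|\operatorname{Im}y|\le\beta_N/2$.*

*Proof.* The quantities $j$ and $A$ have positive finite limits. If $q_\infty\ne1$, then $\nu''(j)$ has a nonzero limit. If $q_\infty=1$, then (2) shows that $(\nu(z)-z)/(1-q)\to z^2/2$ locally uniformly. In both cases Taylor's formula gives (1), and also $|g(y)F(z)|\le Cy^2$ on the circle.

The function $F(je^{i\theta})/F(j)$ is the characteristic function of a law whose masses at $0$ and $1$ are bounded below. Its modulus is therefore at most $e^{-c\theta^2}$ for $|\theta|\le\pi$. This gives (2), also for negative $q$.

For (3), put $\xi_k=k/\ell$. The summand below is decreasing in $\xi_k$, so

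$$|U_N'(y)|\le\frac1{\pi\ell}\sum_{k\ge1}\frac{\xi_k}{2\sinh(\beta_N\xi_k/2)}\le\frac1\pi\int_0^\infty\frac{\xi\,d\xi}{2\sinh(\beta_N\xi/2)}=\frac\pi{2\beta_N^2}.\qquad∎$$

We use the following principle in both regimes. The function $G_N$ is real-analytic on $\mathbb R$. So a holomorphic function that agrees with $G_N$ near $0$ agrees with it on every real interval through $0$ in its domain. It is therefore enough to continue (16) to a domain independent of $N$.

### 5.1. KPZ regime: $\beta=\infty$

**Continuation through $\zeta=-1$.** Fix $R>0$. For $f$ holomorphic on $|v|<2R$, set

$$I(f)=\frac1{2\pi}\int_{-R}^Rf(v)\ln(1+\zeta e^{-v^2/2})\,dv,\qquad\zeta>-1.$$

When $\zeta=-e^{-a^2/2}$ with $a>0$, the logarithm equals $\ln(v+ia)+\ln(v-ia)$ plus a function that is analytic for all real $a$ and $v$. For the first term move the contour to the upper half of $|v|=R$. For the second move it to the lower half. This continues $I(f)$ holomorphically to a neighbourhood of $-R<a<R$, with the local bound $|I(f)|\le C\sup|f|$.

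Denote the continuation by $I_a$. Differentiating in $a$ and collecting the residues at $v=\pm ia$ gives

$$I_a(f)=I_{-a}(f)+\int_{-a}^af(it)\,dt,\qquad a<0.$$

Taking $f=1$ and $f=v^2$ shows that both functions in (8) are analytic on $\mathcal C$.

Clearly $ds/d\zeta>0$ for $\zeta>-1$, and $s\to\infty$ as $\zeta\to\infty$. For $a>0$,

$$s'(a)=a\big\langle(e^{(a^2+y^2)/2}-1)^{-1}\big\rangle\in(0,1).$$

For $a<0$ we have $s'(a)=2-s'(-a)>1$, and by continuity $s'(0)=1$. Thus $s:\mathcal C\to\mathbb R$ is an analytic diffeomorphism.

**The finite system.** Let $\tau$ range over a small complex neighbourhood of a compact arc of $\mathcal C$ containing $\zeta=0$. We use the coordinate $a$ near the part $a\le1$ of the arc and the coordinate $\zeta$ elsewhere. Choose $R$ so large that $|a|<R/2$ wherever $a$ is used, and that

$$|\zeta|\,(Ce^{-cy^2}+e^{-y^2/2})\,e^{y+1}\le\tfrac12\qquad\text{for }y\ge R,$$

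where $C,c$ are the constants of Lemma 2.

Let $\mathcal H$ be the Banach space of $2\pi\ell$-periodic holomorphic functions $V$ on $|\operatorname{Im}y|<3R$ with $V(0)=0$, normed by $\|V\|=\sup|V'|$. Take a small fixed $\delta$, a large $N$, and $\|V\|<\delta$. Then $S=\ln\chi+V$ is close to $-y^2/2$ on $|y|<3R$. The holomorphic Morse lemma gives a constant $S_V$ and a change of variable $y_V$ on $|v|<2R$ such that

$$S(y_V(v))=S_V-v^2/2.$$

Both depend holomorphically on $V$, and $S_V$ and $y_V(v)-v$ are $O(\|V\|)+o(1)$.

Let $\Gamma_V$ consist of the real intervals $R\le|y|\le\pi\ell$ and the two short segments joining $\pm R$ to $y_V(\pm R)$. Orient it so that, together with $y_V([-R,R])$, it runs from $-\pi\ell$ to $\pi\ell$. Define

$$\Lambda_{\tau,V}(f)=I_\tau\big((f\circ y_V)\,y_V'\big)+\frac1{2\pi}\int_{\Gamma_V}f\,\ln\big(1+\zeta\chi e^{V-S_V}\big)\,dy.$$

By the choice of $R$ we have $|\zeta\chi e^{V-S_V}|\le1/2$ on $\Gamma_V$. So $\Lambda_{\tau,V}$ is holomorphic in $(\tau,V)$, and

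$$|\Lambda_{\tau,V}(f)|\le C\sup_{|y|<3R}|f|+C\int_{R\le|y|\le\pi\ell}|f\chi|\,e^{|y|}\,dy.$$

Now consider the fixed point problem

$$V(y)=2\pi\,\Lambda_{\tau,V}\big(U_N(y-\cdot)-U_N(\cdot)\big).\tag{17}$$

Once $\beta_N\ge12R$, Lemma 2 shows that the right side maps the ball $\|V\|<\delta$ holomorphically into a ball of radius $C\beta_N^{-2}$. By Cauchy's estimate it is a contraction on $\|V\|\le\delta/2$ for large $N$. Its fixed point $V_\tau$ is holomorphic in $\tau$ and tends to $0$ uniformly.

Write $\Lambda_\tau=\Lambda_{\tau,V_\tau}$. Lemma 2 and dominated convergence give, uniformly in $\tau$,

$$\Lambda_\tau(1)\to s(\tau),\qquad \Lambda_\tau(g)\to G_\infty(s(\tau)).$$

Near the point $\zeta=0$ the contour can be straightened. There $\Lambda_\tau(f)=\langle fw\rangle$ with $w=\ln(1+\zeta\chi e^{V-S_V})$ and $V=V_\tau$, and (17) reads $V=\mathcal U_Nw$. By (16), $G_N(\Lambda_\tau(1))=\Lambda_\tau(g)$ near that point.

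Use $s$ as the coordinate on $\mathcal C$. The map $\tau\mapsto\Lambda_\tau(1)$ tends uniformly to the identity. By Rouché's theorem it has a holomorphic inverse on a fixed neighbourhood of the chosen real interval. Composing $\Lambda_\tau(g)$ with this inverse gives a holomorphic function that equals $G_N$ near $0$ and converges to $G_\infty$. The arc was arbitrary, so Result 2(b) holds for $\beta=\infty$.

### 5.2. KPZ–EW crossover: $s\ge0$ and small complex $s$

Now let $\beta<\infty$, which forces $q\to1$. Let $X=L^1((1+y^2)dy)$, and consider the map

$$\mathcal F(w,\zeta)=\Big(w-\ln\big(1+\zeta e^{-y^2/2+\mathcal Uw}\big),\ \langle w\rangle\Big)$$

on $X\times\mathbb C$. Since $U'$ is bounded, $\mathcal Uw$ vanishes at $0$ and is Lipschitz with constant $C\|w\|_{L^1}$. Hence $\mathcal F$ is holomorphic near every real point with $\zeta\ge0$. By the Arzelà–Ascoli theorem and Gaussian decay, its derivative is the identity plus a compact operator.

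The key property is a sign. For real $v\in X$ with $\int v=0$,

$$\int v\,\mathcal Uv\,dy=-\frac1\pi\int_0^\infty\frac{|\hat v(\xi)|^2}{e^{\beta\xi}-1}\,d\xi\le0.\tag{18}$$

**Uniqueness.** For $s=0$ the only solution is $w=0$, $\zeta=0$. Suppose $w_1,w_2$ solve (7) with the same $s>0$. Apply (18) to $v=w_1-w_2$ to get

$$\int(w_1-w_2)\ln\frac{e^{w_1}-1}{e^{w_2}-1}\,dy=\int v\,\mathcal Uv\,dy\le0.$$

The integrand on the left is nonnegative, so $w_1=w_2$.

**Invertibility of the derivative.** Take a solution with $\zeta>0$ and an element $(v,\dot\zeta)$ of the kernel of the derivative. We may assume it is real. It satisfies $\int v=0$ and $v=(1-e^{-w})(\mathcal Uv+\dot\zeta/\zeta)$. Then (18) gives $\int v^2/(1-e^{-w})\le0$. So $v=0$, and then $\dot\zeta=0$. At $\zeta=0$ injectivity is immediate. By the Fredholm alternative the derivative is invertible.

**Existence.** Invertibility shows that the set of $s\ge0$ admitting a solution is open in $[0,\infty)$. It is also closed. Indeed $|\mathcal Uw|\le Cs|y|$, so

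$$s\ge\big\langle\ln(1+\zeta e^{-y^2/2-Cs|y|})\big\rangle.$$

This bounds $\zeta$ when $s$ is bounded. The solutions are then equicontinuous with a common Gaussian bound, and hence precompact in $X$. So there is a solution for every $s\ge0$. It extends holomorphically in $s$ to a neighbourhood of $[0,\infty)$.

**Convergence.** Define $\mathcal F_N$ like $\mathcal F$, using $\mathcal U_N$ and $\chi$, with $\chi$ extended by zero. The functions $U_N'$ are uniformly bounded. They are Riemann sums for $U'$, so they converge to it locally uniformly. Hence $\mathcal U_Nw\to\mathcal Uw$ locally uniformly in $y$, uniformly on bounded subsets of $X$. By Lemma 2, $\mathcal F_N\to\mathcal F$ uniformly near any compact piece $0\le s\le s_1$ of the solution curve.

The inverse function theorem now gives solutions of $\mathcal F_N(w_N,\zeta_N)=(0,s)$ on a fixed complex neighbourhood of $[0,s_1]$. They are holomorphic in $s$ and converge to $(w,\zeta)$. They satisfy $|w_N|\le C|\chi|e^{C|y|}$, so $\langle gw_N\rangle\to G_\beta(s)$ uniformly.

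At $s=0$ these solutions vanish. So by (16), $\langle gw_N\rangle=G_N(s)$ near $0$, and therefore along the whole interval. We have proved that $G_N\to G_\beta$ on $[0,\infty)$ and uniformly on some complex disc $|s|<s_0$.

### 5.3. KPZ–EW crossover: $s<0$

For negative $s$ the positivity used above is lost. We reach this range through the stochastic heat equation, using two propositions proved in the appendices.

**Proposition A.** *For every real $n$ the limit $E_\beta(n)$ in (12) exists and is real-analytic in $n$. It is unchanged if $\mathcal Z(t,x)$ is replaced by its minimum or maximum over $x$. The convergence in (12) also holds uniformly for $n$ in a complex neighbourhood of $0$.*

Introduce heights $H_i$ with $H_{i-1}-H_i=n_i$ and $H_{i+N}=H_i-p$. The height $H_i$ increases by one at each jump $i\to i+1$. Start from $H_i(0)=-\lfloor\rho i\rfloor$, and set

$$\mathcal Z_i(t)=q^{H_i(t)+\rho i}\,e^{(1-q^\rho)t}.$$

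**Proposition B.** *Assume (10) with $\beta<\infty$, and fix $T,n>0$. Then $\mathbb E\max_i\mathcal Z_i(N^2T)^n\to\mathbb E\max_x\mathcal Z(T,x)^n$. The same holds for the minima.*

Since $q>0$, the rate $u$ is increasing. The basic coupling therefore preserves the order of height functions. The dynamics also commutes with integer vertical shifts. Put

$$\overline X_t=\max_iq^{H_i(t)-H_i(0)},\qquad \underline X_t=\min_iq^{H_i(t)-H_i(0)}.$$

At time $t$, compare the profile with the two closest vertical translates of $H(0)$, one above and one below it. The Markov property shows that, for $n>0$, $\mathbb E\overline X_t^{\,n}$ is submultiplicative in $t$ and $\mathbb E\underline X_t^{\,n}$ is supermultiplicative. Moreover $\underline X_t\le q^{Y_t/N}\le\overline X_t$.

Put $\eta=-\ln q$ and

$$\mathcal E_N(n)=N^2\big[\lambda(-n\eta/N)+n(1-q^\rho)\big].$$

Since $\mathcal Z_i(0)=1+O(N^{-1/2})$, we obtain for each fixed $T$

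$$\frac1T\ln\mathbb E\min_i\mathcal Z_i(N^2T)^n-o(1)\ \le\ \mathcal E_N(n)\ \le\ \frac1T\ln\mathbb E\max_i\mathcal Z_i(N^2T)^n+o(1).$$

Let $N\to\infty$ by Proposition B, and then $T\to\infty$ by Proposition A. This gives $\mathcal E_N(n)\to E_\beta(n)$ for every $n>0$. By convexity the convergence is locally uniform.

It remains to match the normalizations. The coefficients of $z^2$, $z^3$, $z^4$ in (2) are, up to $O(\eta^4)$, equal to $\eta/2-\eta^3/24$, $\eta^2/3$ and $\eta^3/4$. The remaining terms sum to $O(\eta^4)$. So, locally uniformly in $z$,

$$\nu(z)=-\eta^{-1}\ln(1-\eta z)-\frac{\eta^3z^2}{24}+O(\eta^4).$$

Consequently

$$1-q^\rho-\eta j=-\frac{\eta^4\rho^2}{24}+O(\eta^5),\qquad A\to\rho_\infty,\qquad |j''|\sim|\eta|.$$

Substituting into (9) gives

$$\mathcal E_N(n)=\Big(\frac\beta2+o(1)\Big)G_N(-\beta_Nn)-\Big(\frac{\beta^4}{24}+o(1)\Big)n.$$

Therefore, for every $s<0$,

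$$G_N(s)\longrightarrow\frac2\beta E_\beta(-s/\beta)-\frac{\beta^2s}{12}.\tag{19}$$

The right side of (19) is real-analytic on $\mathbb R$, by Proposition A. By Section 5.2 it equals $G_\beta$ on $(-s_0,0)$, and hence on $(-s_0,\infty)$. It is thus the continuation asserted in Result 2(a), and (12) follows.

We now have $G_N\to G_\beta$ pointwise on $\mathbb R$, and convexity makes this locally uniform. Cauchy's formula at $0$ gives (11). In the same way, Proposition A gives the convergence of the cumulants of $h$.

Finally let $\beta_k\to\infty$ and fix $s$. Take $\rho=1$ and $q_k=e^{-\beta_k/\sqrt{N_k}}$. Choose $N_k$ so large that

$$|1-q_k|<1/k,\qquad \beta_{N_k}>\beta_k/2,\qquad |G_{N_k}(s)-G_{\beta_k}(s)|<1/k.$$

Section 5.1 applies to this sequence, so $G_{\beta_k}(s)\to G_\infty(s)$. Results 2 and 3 are proved. ∎

### 5.4. Rate functions

Each $G_\beta$ grows superlinearly at both ends. For $\beta=\infty$, formula (8) gives $G_\infty\asymp s^{5/3}$ at $+\infty$ and $G_\infty\sim|s|^3/12$ at $-\infty$. For finite $\beta$, the spatial mean of the noise contributes an independent factor $e^{\beta B_t-\beta^2t/2}$ to $\mathcal Z$, where $B$ is a Brownian motion. So $E_\beta(n)-\beta^2n(n-1)/2$ is convex, which gives superlinear growth.

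The convex functions $G_N$ converge locally uniformly to a superlinear function. Hence the maximizers defining $G_N^*(x)$ stay bounded, and $G_N^*(x)\to G_\beta^*(x)$. By (9) this is the first statement of the Corollary. The second follows from the Gärtner–Ellis theorem, since $E_\beta$ is finite and differentiable on $\mathbb R$. ∎

## 6. Conclusion

Equation (3) gives all current cumulants of the q-boson process at finite size. Its scaling limit gives the large deviation function in the KPZ regime and throughout the crossover, and the same function governs the periodic KPZ equation.

Three points are left open. For finite $\beta$ and $s<0$ outside a neighbourhood of zero, $G_\beta$ is determined by analytic continuation of (7), or by (12), but we have no closed equation like (8). We have not treated the endpoint $\beta=0$, where the normalization (9) degenerates. We have also compared the expansion of (7) with the replica recursion of [8] only up to second order.

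## Appendix A. Proof of Proposition A

Let $\mathsf K_1,\mathsf K_2,\dots$ be the propagators of (6) over successive unit time intervals. They are independent, identically distributed, continuous, positive kernels on $\mathbb T^2$. Write $m_i$ and $M_i$ for the minimum and maximum of $\mathsf K_i$. We use the known fact that $M_i$ and $1/m_i$ have finite moments of all orders; see [10, Section 4]. It is stated there for unit coupling, but the value of the coupling plays no role.

Let $\mathcal S$ be the set of positive continuous probability densities on $\mathbb T$, with Hilbert's metric $d(\mu,\mu')=\operatorname{osc}\ln(\mu/\mu')$. Write $|\cdot|$ for the $L^1$ norm. Let $\mu_k$ be the normalization of $\mathsf K_k\cdots\mathsf K_1\mu$, and put $W_k(\mu)=|\mathsf K_k\cdots\mathsf K_1\mu|^n$. Birkhoff's contraction theorem [19] gives

$$d(\mu_k,\mu_k')\le\tau_k\,d(\mu_{k-1},\mu_{k-1}'),\qquad\tau_k=\frac{M_k-m_k}{M_k+m_k}<1.$$

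Positivity of the kernels gives, for real $n$,

$$d(\mu_1,\mu_1')\le2\ln\frac{M_1}{m_1},\qquad\Big|\ln\frac{W_k(\mu)}{W_k(\mu')}\Big|\le|n|\min\Big(d(\mu,\mu'),\ \ln\frac{M_1}{m_1}\Big).\tag{20}$$

Let $\mathcal B$ be the space of bounded Lipschitz functions on $\mathcal S$. Define $\mathcal P_nf(\mu)=\mathbb E[W_1(\mu)f(\mu_1)]$. By the moment bounds, $\mathcal P_n$ is an entire family of bounded operators on $\mathcal B$.

**An eigenfunction.** Fix a real $n$. We have $m_1\le\mathsf K_1\mu\le M_1$, and $\mathsf K_1$ is independent of the later kernels. Hence $\sup_\mu\mathbb EW_k\le C\inf_\mu\mathbb EW_k$. The supremum is submultiplicative in $k$ and the infimum is supermultiplicative. So there is a number $E$ such that $\mathbb EW_k(\mu)\asymp e^{kE}$, uniformly in $k$ and $\mu$.

The Cesàro means of $e^{-kE}\mathbb EW_k$ are bounded above and below. By (20) their logarithms are $|n|$-Lipschitz. Since $\mathcal S$ is separable, a subsequence converges pointwise to a function $\psi$ with the same properties. Dominated convergence gives $\mathcal P_n\psi=e^E\psi$.

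**A spectral gap.** Put

$$\omega_k(\mu)=e^{-kE}W_k(\mu)\frac{\psi(\mu_k)}{\psi(\mu)},\qquad \mathcal Qf(\mu)=\mathbb E[\omega_1(\mu)f(\mu_1)].$$

Then $\mathbb E\omega_k=1$ and $\mathcal Q^kf=\mathbb E[\omega_kf(\mu_k)]$. The weight $\omega_1(\mu)$ lies between constant multiples of $m_1^n\wedge M_1^n$ and $m_1^n\vee M_1^n$. It follows that $\theta:=\sup_\mu\mathbb E[\omega_1(\mu)\tau_1]<1$. Successive conditioning and (20) give

$$\mathbb E\big[\omega_k(\mu)\,d(\mu_k,\mu_k')\big]\le\min\big(\theta^kd(\mu,\mu'),\ C\theta^k\big).$$

By (20), the ratio $\omega_k(\mu')/\omega_k(\mu)$ is at least $e^{-3|n|d(\mu,\mu')}$. It is also at least $c\,(m_1/M_1)^{|n|}$. So for some $\delta>0$ independent of $k,\mu,\mu'$,

$$1-\mathbb E\big[\omega_k(\mu)\wedge\omega_k(\mu')\big]\le\min\big(3|n|\,d(\mu,\mu'),\ 1-\delta\big).$$

Split each of the two weights into their minimum and a remainder. The two remainders have equal mass. For real $f$ this yields

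$$\operatorname{osc}\mathcal Q^kf\le(1-\delta)\operatorname{osc}f+C\theta^k\operatorname{Lip}f,\qquad \operatorname{Lip}\mathcal Q^kf\le3|n|\operatorname{osc}f+\theta^k\operatorname{Lip}f.$$

Choose $\varepsilon>0$ with $3|n|\varepsilon\le\delta/2$, and then choose $k$ large. The operator $\mathcal Q^k$ is then a strict contraction for $\operatorname{osc}+\varepsilon\operatorname{Lip}$, which is a norm on $\mathcal B$ modulo constants.

Thus $e^E$ is a simple eigenvalue of $\mathcal P_n$, and the rest of the spectrum lies in a strictly smaller disc. By analytic perturbation theory this eigenvalue continues holomorphically in $n$ and stays dominant. Hence $E$ is real-analytic in $n$.

**The moments.** Write $t=t'+k+1$ with $0\le t'<1$. The process $|\mathcal Z(t')|$ is a positive martingale. By Jensen's inequality its positive and negative moments are bounded by those at time $1$. With $f_n(\mu)=\mathbb E(\mathsf K_1\mu)(x)^n$,

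$$\mathbb E\mathcal Z(t,x)^n=\mathbb E\Big[|\mathcal Z(t')|^n\,(\mathcal P_n^kf_n)\big(\mathcal Z(t')/|\mathcal Z(t')|\big)\Big].$$

For real $n$ this is comparable to $e^{kE}$. The same is true for the minimum and maximum over $x$, because $m_1\le\mathsf K_1\mu\le M_1$.

For small complex $n$, the spectral decomposition shows that the expression equals $e^{kE(n)}$ times a factor within $1/2$ of $1$, uniformly for large $k$. Taking logarithms completes the proof. ∎

## Appendix B. Proof of Proposition B

We follow the method of [14]. Note that $|1-q|\asymp N^{-1/2}$ and $N(1-q)(1-q^\rho)\to\beta^2$. The variable $\mathcal Z_i$ jumps by $(q-1)\mathcal Z_i$ at rate $u(n_i)$, and

$$(1-q)u(n_i)\mathcal Z_i=\mathcal Z_i-q^\rho\mathcal Z_{i-1}.\tag{21}$$

Therefore

$$d\mathcal Z_i=q^\rho(\mathcal Z_{i-1}-\mathcal Z_i)\,dt+dM_i,$$

where the $M_i$ are martingales without common jumps. From (21) we also have

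$$u(n_i)\mathcal Z_i\le C\big(\mathcal Z_i+\sqrt N|\mathcal Z_i-\mathcal Z_{i-1}|\big).\tag{22}$$

**Moment bounds.** Fix $k\ge8$, and let $\|\cdot\|_k$ be the $L^k$ norm of a random variable. Put

$$a(t)=\sup_{i,\,t'\le t}\|\mathcal Z_i(t')\|_k,\qquad b(t)=\sqrt N\sup_{i,\,t'\le t}\|\mathcal Z_i(t')-\mathcal Z_{i-1}(t')\|_k,\qquad B^2=a(a+b).$$

These are finite for each $N$. Rosenthal's inequality for a martingale $M$ states that

$$\mathbb E|M_t|^k\le C\,\mathbb E\langle M\rangle_t^{k/2}+C\,\mathbb E\sum|\Delta M|^k.$$

Together with (22) it gives, for deterministic $\kappa_i(t')$,

$$\Big\|\int_0^t\sum_i\kappa_i\,dM_i\Big\|_k^2\le\frac CN\int_0^t|\kappa|_2^2B^2\,dt'+\frac CN\Big(\int_0^t|\kappa|_k^kB^k\,dt'\Big)^{2/k}.\tag{23}$$

Here $|\cdot|_k$ is the $\ell^k$ norm in the site variable.

Let $P_t$ be the kernel of the one-sided walk of rate $q^\rho$ on the ring. Parseval's formula gives $|P_t|_k^2\le|P_t|_2^2\le C_T(1+t)^{-1/2}$ for $t\le TN^2$. For $1\le m\le N$ it also gives

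$$\int_0^\infty|P_t-P_t(\cdot+m)|_2^2\,dt=\frac1{q^\rho N}\sum_{\theta\ne0}\frac{1-\cos m\theta}{1-\cos\theta}\le Cm,$$

where $\theta$ runs over the multiples of $2\pi/N$ modulo $2\pi$.

Apply (23) to Duhamel's formula. Using $\mathcal Z_i(0)=1+O(N^{-1/2})$ and $|P_t-P_t(\cdot+m)|\le1$, we get

$$\|\mathcal Z_{i+m}(t)-\mathcal Z_i(t)\|_k^2\le\frac CN\big(1+mB(t)^2\big).$$

The case $m=1$ gives $b^2\le C(1+a^2+ab)$, and hence $B\le C(1+a)$. Applying (23) to $\mathcal Z_i$ itself now gives

$$a(t)^2\le C+\frac CN\int_0^t\frac{1+a(t')^2}{\sqrt{1+t-t'}}\,dt'+\frac CN\big(1+a(t)^2\big).$$

Absorb the last term, rescale time by $N^2$, and apply the singular Gronwall inequality. For $t\le TN^2$ we obtain

$$\|\mathcal Z_i(t)\|_k\le C,\qquad\|\mathcal Z_{i+m}(t)-\mathcal Z_i(t)\|_k\le C\sqrt{m/N}.\tag{24}$$

Let $\mathcal Z^N(t,\cdot)$ be the piecewise linear function on $\mathbb T$ with value $\mathcal Z_i(N^2t)$ at $x_i=(i-q^\rho N^2t)/N$. By Kolmogorov's criterion, all moments of its $C^{1/3}$ norm are bounded, uniformly in $N$ and $t\le T$.

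**Identification of the limit.** For a real trigonometric polynomial $\varphi$, put

$$X_t(\varphi)=\frac1N\sum_i\varphi(x_i)\,\mathcal Z_i(N^2t).$$

Its drift is $X_t(\varphi''/2)+o(1)$. By (21), the bracket of its martingale part grows at rate

$$(1-q)\sum_i\varphi(x_i)^2\Big[(1-q^\rho)\mathcal Z_i^2+\frac{q^\rho}2\big(\mathcal Z_i^2-\mathcal Z_{i-1}^2\big)+\frac{q^\rho}2(\mathcal Z_i-\mathcal Z_{i-1})^2\Big].$$

The second term is $O(N^{-1/2})$ after summation by parts. The third is $O(N^{-1/2})$ by (24). So the rate equals $\beta^2\int\varphi^2(\mathcal Z^N)^2dx+o(1)$, with errors small in every $L^k$. By (22) and (24), the expected sum of the fourth powers of the jumps tends to zero.

Aldous's criterion now shows that each $X(\varphi)$ is tight, with continuous limits. The Hölder bound controls the high Fourier modes. So along subsequences $\mathcal Z^N$ converges in law in $L^2([0,T]\times\mathbb T)$, jointly with all the $X(\varphi)$ and with $\mathcal Z^N(T,\cdot)\in C(\mathbb T)$.

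The moment bounds allow us to pass to the limit in the martingale identities. Any limit $\mathcal Z$ starts from $1$ and has bounded second moments. For each $\varphi$, the process

$$\int\varphi\,\mathcal Z(t)\,dx-\frac12\int_0^t\!\!\int\varphi''\mathcal Z\,dx\,dt'$$

is a continuous martingale with bracket $\beta^2\int_0^t\!\int\varphi^2\mathcal Z^2\,dx\,dt'$.

This is the martingale problem for (6), whose solution is unique in law. As in [14], martingale representation turns any solution into a mild solution of (6), and mild solutions are pathwise unique.

Hence $\mathcal Z^N(T,\cdot)$ converges in law to $\mathcal Z(T,\cdot)$ in $C(\mathbb T)$. All moments of its supremum are bounded, so the positive moments of its minimum and maximum converge. ∎
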